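\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

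\title[String topology in relative dimension two]
{On string topology of classifying spaces in relative dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Lie group $G$, Hepworth and Lahtinen showed that the mod~2
homology of the mapping spaces $BG^X$ forms a field theory whose objects and
cobordisms have the homotopy type of finite graphs. We extend it to a theory
whose objects are arbitrary spaces, and whose cobordisms are all cospans
$X\to S\leftarrow Y$ in which the pair $(S,X)$ is finite and homologically
concentrated in degrees $1$ and $2$. Operations are defined for arbitrary
families and, after twisting, over any commutative ring spectrum. This confirms
a prediction of Bianchi that $2$-cells can be allowed, and it includes a
non-compact $3$-dimensional field theory. When $G$ has positive dimension,
neither end of the range of degrees can be moved.
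\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Chas and Sullivan \cite{CS} discovered a Batalin--Vilkovisky structure on the
free loop homology of a closed oriented manifold, and Godin \cite{Godin}
enlarged it to a field theory with operations indexed by families of surfaces.
Chataur and Menichi \cite{CM} found such a theory for the classifying space of a
finite or connected compact Lie group.

Our starting point is the theorem of Hepworth and Lahtinen \cite{HL}, in which
surfaces give way to \emph{h-graphs}, that is, spaces homotopy equivalent to
finite graphs. For any compact Lie group $G$, and over a field of characteristic
$2$, they make $X\mapsto H_*(BG^X)$ into a field theory on \emph{positive
h-graph cobordisms}. These are the cospans $X\to S\leftarrow Y$ of h-graphs in
which $X$ meets every component of $S$, and $S$ arises from $Y$ by adding points
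and arcs.

For manifolds, Bianchi \cite{Bianchi} has since constructed a theory with
arbitrary spaces as objects, in which a cobordism attaches $0$-cells and
$1$-cells. In his introduction he predicts that for $BG$ there is a construction
allowing $2$-cells. Two difficulties stand in the way. Once $S$ is not an
h-graph, $BG^S$ need not be a bundle of closed manifolds over a power of $BG$:
for $S=S^2$ the fibre is $\Omega G$. And although each $2$-cell has an umkehr
map, pulled back from the inclusion $\{e\}\subset G$, a homotopy equivalence of
$2$-complexes need not be a composite of moves of cells. So it is not clear that
the resulting operation is independent of the cell structure, or that it is
defined in families.

\subsection{Statement of the main result}
Fix a compact Lie group $G$, and write $d=\dim G$ and $\pi=\pi_0G$. A map
$X\to S$ is \emph{finite} if, up to equivalence, $S$ is obtained from $X$ by
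attaching finitely many cells. It is \emph{admissible} if it is finite and
\begin{equation}\label{eq:adm}
 H_k(S,X;M)=0\qquad\text{for all $k\neq1,2$ and all $\pi$-modules $M$,}
\end{equation}
whichever map $S\to B\pi$ is used to turn $M$ into a local system. For connected
$G$ this says that the integral homology of $(S,X)$ lies in degrees $1$ and $2$
and is torsion-free in degree $2$. An \emph{admissible cobordism} is a cospan
$X\to S\leftarrow Y$ with $X\to S$ admissible. Nothing is assumed about $X$, $Y$
or the map $Y\to S$.

A \emph{twisted field theory} assigns an operation to every oriented family of
admissible cobordisms, subject to the base change, gluing, identity and
monoidality axioms of \cite{HL}. See Definition~\ref{def:ft}.

\begin{theorem}\label{thm:main}
For every compact Lie group $G$ and every commutative ring spectrum $R$ there is
a twisted field theory $\Phi^G$, defined on all spaces and all admissible
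cobordisms, whose value on $X$ is $R\otimes\Sigma^\infty_+BG^X$. It has the
following properties.
\begin{enumerate}
\item[(a)] If $R$ is a field of characteristic $2$, then every family $S/B$ has
a canonical orientation, and so gives an operation
\[
 H_{*+d\chi(S,X)}(B)\otimes H_*(BG^X)\longrightarrow H_*(BG^Y).
\]
On positive h-graph cobordisms these are the operations of \cite{HL}.
\item[(b)] If $G$ is connected and $R$ is an ordinary commutative ring, then
every family has a canonical orientation. Its coefficient system is a line in
degree $-d\chi(S,X)$, with monodromy the $d$-th power of the determinant on
$H_*(S,X;\Q)$. Two families related by a fibrewise homology equivalence under
$X\sqcup Y$ give the same operation.
\end{enumerate}
In both cases the orientations respect base change, composition, identities and
disjoint union.
\end{theorem}

For connected $G$, a relative complex of dimension at most $3$ can fail to be
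admissible in three ways: it can have homology in degree $0$, homology in degree
$3$, or torsion in degree $2$. Each of these is an obstruction.

\begin{theorem}\label{thm:sharp}
Let $d>0$, and take case \textup{(a)}, or case \textup{(b)} with $R$ a field or
$\Z$. The operations of single cobordisms do not extend, compatibly with gluing,
identities and disjoint unions, to any class that also contains the cobordisms
with incoming map
\begin{enumerate}
\item[(i)] $\emptyset\to\pt$; or
\item[(ii)] $S^2\to D^3$; or
\item[(iii)] $S^1\cup_me^2\to\pt$ for some $m\geq2$, if $G$ is simply connected
and $R=\Z$.
\end{enumerate}
\end{theorem}

\subsection{Benefits of the extension}
A $3$-dimensional cobordism is admissible as soon as each component has both
incoming and outgoing boundary. The groups $H_*(BG^\Sigma)$, for $\Sigma$ a
surface, therefore form a non-compact $3$-dimensional field theory, with higher
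operations indexed by the homology of diffeomorphism groups of $3$-manifolds.

Section~\ref{sec:examples} computes some of the new operations. For connected
$G$, the complex $K$ of a balanced presentation acts on $H_*(BG;\Z)$ as
$\pm|H_1(K)|^{\rk G}$ when $H_1(K)$ is finite. For any $G$, a family of
$2$-spheres over $B(\Z/2)$ acts by cap product with the Stiefel--Whitney classes
of the adjoint bundle.

\subsection{Remarks on the construction}
Between mapping spaces of graphs, Poincar\'e duality determines the umkehr map
up to contractible choice. We show that this choice extends uniquely from graphs
to all admissible maps. To do so we invert the finite homology equivalences over
$B\pi$, which $BG$ cannot detect. The main step, Theorem~\ref{thm:approx}, is
that the moduli functor of admissible maps then becomes a colimit of functors
corepresented by maps between graphs. The same holds for composable strings of
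admissible maps, and this gives the gluing axiom.

As in \cite{HL}, families over arbitrary bases are part of the theory, while the
axioms are required to hold up to homotopy. We do not assemble the operations
into a functor of $\infty$-categories.

\subsection{Relation to other work}
A version of their theorem in arbitrary characteristic, still for h-graphs and
under an orientability hypothesis, is announced by Hepworth and Lahtinen in
\cite{HL}. Wakatsuki \cite{Wak} defined a product and a coproduct on the
rational homology of spaces of maps from $k$-manifolds to $k$-connected
Gorenstein spaces. Frohman and Nicas \cite{FN} obtained $3$-dimensional field
theories from the homology of representation spaces.

Several of our tools come from elsewhere. Characterising umkehr maps by duality
follows Klein \cite{Klein}, Cohen--Klein \cite{CK} and F\'elix--Thomas
\cite{FT}. The localisation is Vogel's \cite{Vogel}, and
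Lemma~\ref{lem:recognise} is a variant of his description of local spaces;
compare Levine \cite{Levine}. Field theories are enlarged by Kan extension in
Bianchi--Zhang \cite{BZ}, who follow Barkan, Steinebrunner and Zhang; there the
cobordisms have relative dimension one. Theorem~\ref{thm:approx} was suggested
by derived algebraic geometry, where quasi-smooth maps carry virtual fundamental
classes \cite{Khan} and smooth moduli functors are Kan extended from smooth
algebras \cite[Appendix~A]{EHKSY}.

\subsection{Organisation of the paper}
Section~\ref{sec:ft} defines the field theories, and
section~\ref{sec:pushpull} reduces their construction to that of umkehr maps.
These are built in sections~\ref{sec:loc}--\ref{sec:umkehr}.
Section~\ref{sec:compare} proves parts (a) and (b) of Theorem~\ref{thm:main}.
Section~\ref{sec:examples} contains the examples and the proof of
Theorem~\ref{thm:sharp}.

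\subsection{Notation and conventions}
We work in the $\infty$-category $\cS$ of spaces \cite{HTT}, so all limits,
colimits and fibres are homotopical. Graphs are finite. A
\emph{$(1,2)$-complex on $X$} is obtained from $X$ by attaching finitely many
$1$-cells and then finitely many $2$-cells. A map is \emph{$1$-connected} if it
is bijective on $\pi_0$ and surjective on fundamental groups. We use that spaces
finite over $X$ are compact among spaces under $X$, and that any map under $X$
between two of them is finite.

For a local system of spectra $\cF$ on $E$, we write $C_*(E;\cF)$ and
$\Gamma(E;\cF)$ for its colimit and limit. The fibrewise versions along a map
$f$ are $f_!$ and $f_*$. Pullbacks of local systems are often left implicit, and
$R[E]=C_*(E;R)$.

\section{Admissible cobordisms and field theories}\label{sec:ft}

Admissible maps are surjective on $\pi_0$. By the exact sequence of a triple and
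excision, they are closed under composition, cobase change and finite disjoint
union.

\begin{example}
A finite map of relative dimension at most $2$ which is surjective on $\pi_0$ is
admissible for every $G$. In particular, positive h-graph cobordisms are
admissible. So is a compact $3$-dimensional cobordism each of whose components
has incoming and outgoing boundary, because it can be built without $0$- or
$3$-handles.
\end{example}

A \emph{family} $S/B$ of admissible cobordisms from $X$ to $Y$ is a diagram
$B\times X\to S\leftarrow B\times Y$ over $B$ whose fibres are admissible
cobordisms. We write $BG^S$ for the total space of the fibrewise mapping space,
so that there are restriction maps
\begin{equation}\label{eq:span}
 B\times BG^X\longleftarrow BG^S\longrightarrow BG^Y.
\end{equation}
The composite $T\circ S$ of $S/B$ and $T/C$ is the family over $C\times B$ with
fibres $S_b\cup_YT_c$. Disjoint unions are likewise formed over the product of
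the bases.

\begin{definition}\label{def:ft}
A \emph{twist} assigns to each family a local system $\omega_S$ of invertible
spectra on $BG^S$, of rank $d\chi(S,X)$ and compatible with base change. It
comes with equivalences $\omega_{T\circ S}\simeq\omega_T\otimes\omega_S$ and
$\omega_{S_1\sqcup S_2}\simeq\omega_{S_1}\otimes\omega_{S_2}$, and with a
trivialisation on identity cobordisms.

An \emph{orientation} of $S/B$ is a local system $\lambda$ of invertible
$R$-modules on $B$, together with an equivalence $\lambda\otimes\omega_S\simeq R$
over $BG^S$. Base changes, composites and disjoint unions of oriented families
inherit orientations.

A \emph{twisted field theory} consists of a twist and, for each oriented family,
a map of $R$-modules
\[
 \Phi(S/B)\colon C_*(B;\lambda)\otimes_RR[BG^X]\longrightarrow R[BG^Y].
\]
The following are required to hold up to homotopy.
\begin{itemize}
\item \emph{Base change.} The operations are natural for maps of oriented
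families that are equivalences on $X$, on $Y$ and on the fibres of $S$.
\item \emph{Gluing.} $\Phi(T\circ S)=\Phi(T)\circ(1\otimes\Phi(S))$.
\item \emph{Identity.} The cobordism $X=X=X$ acts as the identity.
\item \emph{Monoidality.} $\Phi(S_1\sqcup S_2)=\Phi(S_1)\otimes\Phi(S_2)$.
\end{itemize}
Here the K\"unneth equivalences are understood.
\end{definition}

\section{The push-pull construction}\label{sec:pushpull}

\subsection{Umkehr data}\label{subsec:data}
An \emph{umkehr datum} for $f\colon E\to F$ is a pair $\alpha=(\omega,u)$, where
$\omega$ is a local system of invertible spectra on $E$ and
$u\colon\bS\to f_!\omega$ is a map of local systems on $F$. For any $\cF$ on $F$
it induces an \emph{umkehr map}
\[
 f^!\colon C_*(F;\cF)\longrightarrow C_*(F;\cF\otimes f_!\omega)
 \simeq C_*(E;\cF\otimes\omega).
\]
The space of data is
\begin{equation}\label{eq:U}
 \cU(f)\simeq\lim_{x\in F}\cU(f^{-1}(x)\to\pt).
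\end{equation}
Hence data pull back along any map $F'\to F$, and the umkehr maps commute with
the maps induced by $F'\to F$ and $F'\times_FE\to E$.

Given also a datum $\beta=(\omega',u')$ for $g\colon E'\to E$, the
\emph{composite} $\alpha\cdot\beta$ is the datum for $fg$ given by
\[
 \bS\xrightarrow{u}f_!\omega\xrightarrow{u'}f_!(g_!\omega'\otimes\omega)
 \simeq(fg)_!(\omega'\otimes\omega).
\]
It induces $g^!f^!$. Data also have products, which induce tensor products of
umkehr maps. Finally, given data for $E\to F$ and $E'\to F$, the two composite
data for $E\times_FE'\to F$ agree, since both are the fibrewise product. We call
this \emph{interchange}.

\subsection{From umkehr data to operations}
In the next statement both $X$ and $S$ may vary over the base.

\begin{theorem}\label{thm:umkehr}
To every family of admissible maps $X\to S$ over a space $B$ one can assign a
datum $\alpha(S,X)$ for $BG^S\to BG^X$, of rank $d\chi(S,X)$, with the following
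properties.
\begin{enumerate}
\item[(U1)] It is compatible with equivalences and with change of the base $B$.
\item[(U2)] For a map of families $X\to X'$, the datum $\alpha(X'\cup_XS,X')$ is
the pullback of $\alpha(S,X)$.
\item[(U3)] $\alpha(S',X)\simeq\alpha(S,X)\cdot\alpha(S',S)$ for
$X\to S\to S'$, and $\alpha(X,X)\simeq(\bS,\mathrm{id})$.
\item[(U4)] Disjoint unions go to products.
\item[(U5)] If $X$ is a finite set and $S$ is a family of graphs, then
$\alpha(S,X)$ is the fundamental datum of subsection~\ref{subsec:dual}.
\end{enumerate}
\end{theorem}

The proof is completed in section~\ref{sec:umkehr}.

\begin{proof}[Construction of $\Phi^G$]
Let $\omega_S$ be the local system in $\alpha(S,B\times X)$. By (U1)--(U4) this
is a twist. For an oriented family, use \eqref{eq:span} to define $\Phi^G(S/B)$
as
\[
 C_*(B\times BG^X;\lambda)\xrightarrow{\ !\ }C_*(BG^S;\lambda\otimes\omega_S)
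 \simeq R[BG^S]\longrightarrow R[BG^Y].
\]
Base change, identity and monoidality follow from (U1), (U3) and (U4). For
gluing, consider the pullback square
\[
\begin{CD}
 BG^{T\circ S}@>>>BG^T\\
 @VVV@VVV\\
 C\times BG^S@>>>C\times BG^Y.
\end{CD}
\]
By (U3), the umkehr map of $T\circ S$ is that of $S$ followed by that of the
left arrow. By (U1) and (U2), the datum on the left is pulled back from the
right. So the umkehr maps of the vertical arrows commute with the maps induced
by the horizontal ones, which is the gluing axiom.
\end{proof}

\section{Homological localisation}\label{sec:loc}

From here to the end of subsection~\ref{subsec:overBpi}, all spaces and mapping
spaces are taken over $B\pi$. Homology has coefficients in $\Z\pi$, and
\emph{admissible} means finite and satisfying \eqref{eq:adm} for the given map
to $B\pi$. Homology equivalences are bijective on $\pi_0$.

\subsection{Cell structures}

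\begin{lemma}\label{lem:cells}
Let $X\to S$ be finite.
\begin{enumerate}
\item[(a)] If it is admissible, it factors through a $(1,2)$-complex $C$ on $X$
such that $C\to S$ is a homology equivalence.
\item[(b)] If $H_0(S,X)=H_1(S,X)=0$, it factors through a $(1,2)$-complex $C$
such that $X\to C$ is a homology equivalence and $C\to S$ is $1$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $S$ connected. We may also replace $\pi$ by the image $\pi'$ of
$\pi_1S$, because $\Z\pi$ is free over $\Z\pi'$ and every $\pi'$-module is a
summand of a restricted one. Attach finitely many $1$-cells to $X$ to obtain a
$1$-connected map $Y\to S$. By the relative Hurewicz theorem for the
$\pi$-covers, $\pi_2(S,Y)\to H_2(S,Y)$ is onto.

In case (a), $H_k(S,Y;M)=0$ for all $M$ and all $k\ne2$. As $(S,Y)$ is finite,
$H_2(S,Y)$ is finitely generated and stably free. Adding loops to $Y$ which map
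constantly to $S$ makes it free. Now attach $2$-cells along a basis.

In case (b), $H_2(S,Y)$ surjects onto the free module $H_1(Y,X)$. Attach
$2$-cells along lifts of a basis of the latter.
\end{proof}

\subsection{Local spaces}
Call $Z$ \emph{local} if $\Map(-,Z)$ inverts all finite homology equivalences.
It is enough that maps to $Z$ extend along all of them, since the codiagonal
$S\cup_XS\to S$ of a finite homology equivalence is another one. A space is
local if and only if its components are. The space $BG$ is local by obstruction
theory, because the fibre of $BG\to B\pi$ is simply connected.

Let $I_X$ be the category of finite homology equivalences $X\to X'$. It has
finite colimits, so it is filtered. Put $LX=\colim_{I_X}X'$. The map $X\to LX$
is a homology equivalence, and it is inverted by $\Map(-,Z)$ for local $Z$.

The space $LX$ is local. Indeed, by compactness of spheres, a finite homology
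equivalence out of $LX$ is the cobase change of a finite map $X'\to X''$ with
$X'\in I_X$. By excision $X''\in I_X$, so $X''\to LX$ provides a retraction.
Thus $L$ is left adjoint to the inclusion of the category $\cL$ of local spaces.
It preserves disjoint unions.

A map $X\to S$ in $\cL$ is \emph{$L$-finite} if $S\simeq LC$ under $X$ for some
finite $X\to C$. It is \emph{$L$-admissible} if it also satisfies
\eqref{eq:adm}. Both classes are closed under cobase change in $\cL$, and $L$
takes admissible maps to $L$-admissible maps.

\begin{lemma}\label{lem:Lfinite}
Let $X\to S$ be $L$-finite.
\begin{enumerate}
\item[(a)] A map $S\to S'$ in $\cL$ is $L$-finite if and only if $X\to S'$ is.
\item[(b)] If $X\to S$ is a homology equivalence, it is an equivalence.
\item[(c)] If $H_0(S,X)=H_1(S,X)=0$, it is $1$-connected.
\item[(d)] If it is $L$-admissible, then $S$ is the localisation of a
$(1,2)$-complex on $X$.
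\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=LC$ with $X\to C$ finite.

(a) A finite map out of $S$ is the cobase change of a finite map out of some
member of $I_C$. This gives one implication. Conversely, let $S'=LC'$ with
$X\to C'$ finite. By compactness $C\to S'$ factors under $X$ through some
$C''\in I_{C'}$. Then $C\to C''$ is finite and $S'\simeq L(S\cup_CC'')$.

(b) Here $X\to C$ is a finite homology equivalence, so $LC\simeq LX=X$.

(c) Any loop in $S$ based in $X$ comes from some $C'\in I_C$. By
Lemma~\ref{lem:cells}(b), applied to $X\to C'$, it comes from some $X'\in I_X$.
The map $X'\to S$ factors through $LX'=X$. The same factorisation shows
bijectivity on $\pi_0$.

(d) Apply Lemma~\ref{lem:cells}(a) to $X\to C$.
\end{proof}

\begin{lemma}\label{lem:recognise}
Suppose that $\Map(-,Z)$ inverts every homology equivalence $\Gamma\to\Gamma'$
of graphs which is the identity on a common vertex set. Then $Z$ is local.
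\end{lemma}

\begin{proof}
\emph{Step 1.} Let $X\to C$ be both a $(1,2)$-complex and a homology
equivalence. Write its attaching loops as words $w_j$ in the $1$-cells $e_i$ and
finitely many paths $g_k$ in $X$. Let $V$ be a finite set of points of $X$
containing all the endpoints and basepoints involved. On the vertex set $V$, let
$\Gamma'$ have edges $g_k$ and $e_i$, and let $\Gamma$ have edges $g_k$ and one
loop $y_j$ for each $2$-cell. Then $C$ is the pushout of
$X\leftarrow\Gamma\to\Gamma'$, where $y_j$ goes to a constant loop in $X$ and to
$w_j$ in $\Gamma'$. By excision $\Gamma\to\Gamma'$ is a homology equivalence.
Hence $\Map(-,Z)$ inverts $X\to C$.

\emph{Step 2.} We must extend a map $f\colon X\to Z$ along any finite homology
equivalence $X\to S$. By Step 1 and Lemma~\ref{lem:cells}(b), we may assume that
$X\to S$ is a $1$-connected map of connected spaces. We may take $Z$ connected
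too. Let $K\subset N$ be the kernels of the maps from $\pi_1X$ to $\pi_1S$ and
to $\pi$. Then $K$ is normally generated by finitely many elements
$k_1,\dots,k_m$. Since $H_2(S,X)=0$, the relative Hurewicz theorem gives
$K=[N,K]$.

So $k_i=w_i(k_1,\dots,k_m)$, where $w_i(x_1,\dots,x_m)$ is a product of
commutators $[n,y]^{\pm1}$ with $n\in N$ and $y$ a product of
$\pi_1X$-conjugates of the letters $x_j^{\pm1}$. Attach to $X$ loops $x_i$,
trivial in $\pi$, and $2$-cells along $x_iw_i^{-1}$. The commutators are
null-homologous in the $\pi$-cover, so the boundary matrix over $\Z\pi$ is the
identity and Step 1 applies. This complex has two retractions to $X$, with
$x_i\mapsto1$ and $x_i\mapsto k_i$. Their composites with $f$ agree, so $f$
kills $K$. Therefore $X\to B\pi_1Z$ extends over $S$. The extension lies over
$B\pi$ because $X\to S$ is $1$-connected.

\emph{Step 3.} The remaining obstructions lie in $H^{n+1}(S,X;\pi_nZ)$ for
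$n\geq2$. Let $A$ be an $m\times m$ matrix over $\Z[\pi_1X]$ which becomes the
identity over $\Z\pi$. Attach to $X$ loops $x_1,\dots,x_m$, trivial in $\pi$,
and $m$ two-cells. The $j$-th is attached along a product having one factor
$gx_i^{\pm1}g^{-1}$ for each term $\pm g$ of $A_{ji}$. By Step 1, the space of
extensions of $f$ over this complex is contractible.

That space is the fibre, over the constant loops, of a self-map of
$(\Omega^1Z)^m$, where $\Omega^1Z$ denotes the loops trivial in $\pi$. On
$\pi_{n-1}$ this self-map is $A$. Hence $A$ acts invertibly on $(\pi_nZ)^m$.

The chain complex of $(S,X)$ is finite and free over $\Z[\pi_1S]$, and becomes
contractible over the quotient ring $\Z[\pi_1X/N]$. Lift a contraction to a map
$h$. Then $\partial h+h\partial$ is null-homotopic. By the above it acts
invertibly on cochains with values in $\pi_nZ$. So $H^*(S,X;\pi_nZ)=0$.
\end{proof}

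\subsection{Sifted colimits}
Let $\cX_A$ be the category of maps $A\to X$ that are surjective on $\pi_0$. It
is closed under colimits of spaces under $A$. For $v,v'\in A$ and a class $g$ of
paths between their images in $B\pi$, let $\Omega^g_{v,v'}X$ be the space of
paths from $v$ to $v'$ lying over $g$. For a map $Y\to S$ in $\cX_A$, let
$K_v(S,Y)$ be the fibre of $\Omega_vY\to\Omega_vS$. This is the space of based
discs in $S$ with boundary in $Y$.

\begin{lemma}\label{lem:sifted}
\leavevmode
\begin{enumerate}
\item[(a)] The functors $\Omega^g_{v,v'}\colon\cX_A\to\cS$ preserve sifted
colimits.
\item[(b)] A functor $\cX_A\to\cS$ preserving sifted colimits is a colimit of
functors corepresented by $A$ with finitely many $1$-cells attached.
\item[(c)] The functor $L\colon\cX_A\to\cX_A$ preserves sifted colimits.
\item[(d)] The functor $K_v$ preserves sifted colimits of $1$-connected maps.
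\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X=\colim X_i$. The \v Cech nerves of the maps $A\to X_i$ are groupoid
objects with the same space of objects $A$. Sifted colimits commute with fibre
products over $A$, so their colimit is a groupoid object, with realisation $X$.
Groupoid objects in $\cS$ are effective \cite[Theorem~6.1.0.6]{HTT}. Hence
$A\times_XA\simeq\colim A\times_{X_i}A$. Now take fibres over
$A\times_{B\pi}A$.

(b) The functors in (a) are corepresented by $A$ with one $1$-cell attached, and
together they detect equivalences. Finite coproducts of these objects are
therefore compact projective generators of $\cX_A$. A functor preserving sifted
colimits is left Kan extended from such generators
\cite[Propositions~5.5.8.15 and~5.5.8.22]{HTT}.

(c) It suffices to show that a sifted colimit $Z$ of local objects $Z_i$ is
local. Take $\Gamma\to\Gamma'$ as in Lemma~\ref{lem:recognise}, with vertex set
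$V$. Every map $V\to Z$ lifts to $A$. Over such a point,
$\Map(\Gamma',Z)\to\Map(\Gamma,Z)$ is a map between finite products of spaces
$\Omega^g_{v,v'}Z$, natural in $Z$. By (a) it is the colimit of the
corresponding maps for the $Z_i$, which are equivalences.

(d) For $1$-connected $Y_i\to S_i$, the space $\Omega_vS_i$ is the quotient of
$\Omega_vY_i$ by the group $K_v(S_i,Y_i)$. Sifted colimits commute with products
and bar constructions. So by (a), $\Omega_vS$ is the quotient of $\Omega_vY$ by
the group $\colim K_v(S_i,Y_i)$, and this group is the fibre of the quotient
map.
\end{proof}

\section{Approximation by graphs}\label{sec:approx}

For $X\in\cL$, let $\cM_n(X)$ be the space of strings
$X=X_0\to X_1\to\dots\to X_n$ of $L$-admissible maps. Cobase change makes
$\cM_n$ a functor $\cL\to\cS$. Its category of elements $\cQ_n$ has the strings
as objects, and as morphisms the maps of strings whose squares are pushouts in
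$\cL$.

A \emph{free extension} of $A\in\cL$ is obtained by attaching finitely many
$0$-cells and $1$-cells and then localising. Free extensions are closed under
composition and cobase change. A \emph{local graph} is a free extension of
$\emptyset$, and a \emph{graph string} is an object of $\cQ_n$ all of whose
terms are local graphs.

Write $h^A=\Map(A,-)\colon\cL\to\cS$. Call a functor over $\cM_n$
\emph{cellular} if it lies in the closure under colimits of the maps
$h^A\to\cM_n$ that classify graph strings.

\begin{theorem}\label{thm:approx}
The functor $\cM_n$ is cellular.
\end{theorem}

\subsection{Smooth maps}
Call a map $F'\to F$ of functors $\cL\to\cS$ \emph{smooth} if its base change
along every $h^A\to F$ lies in the closure under colimits of the maps
$h^{A'}\to h^A$ with $A\to A'$ a free extension. Since colimits commute with
base change, smooth maps are closed under base change, composition and
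coproducts of sources. A free extension carries a graph string to a graph
string. Therefore, if $F'\to F$ is smooth and $F$ is cellular, then $F'$ is
cellular.

A functor over $h^A$ is the same thing as a functor of local spaces $X$ under
$A$. For $A\to Y$ in $\cL$, put $Y_X=L(X\cup_AY)$.

\begin{lemma}\label{lem:smooth}
Let $A\to Y\to S$ be maps in $\cL$ that are surjective on $\pi_0$. The following
functors of $X$ are smooth over $h^A$:
\begin{enumerate}
\item[(a)] finite products of the spaces $\Omega^g_{v,v'}Y_X$;
\item[(b)] finite products of the spaces $K_v(S_X,Y_X)$, if $Y\to S$ is
$L$-finite and $H_1(S,Y)=0$;
\item[(c)] the preimage of a subset under a natural map from one of these
functors to a constant set.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas make sense for non-local $X$ too. They depend only on the
components of $X$ meeting $A$, as do the corepresentable functors in
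Lemma~\ref{lem:sifted}(b). So it is enough that they preserve sifted colimits on
$\cX_A$. For (a) this follows from parts (a) and (c) of that lemma. For (b) use
also part (d): the map $Y_X\to S_X$ is $1$-connected by
Lemma~\ref{lem:Lfinite}(c). For (c), sifted colimits commute with pullback along
a fixed map.
\end{proof}

\subsection{Presentations}
A \emph{type} consists of a finite set $V$, lying over the basepoint of $B\pi$,
and finite sets $E_j$ and $D_j$ for $1\leq j\leq n$. Each $e\in E_j$ has two
endpoints in $V$ and a label in $\pi$, and each $\rho\in D_j$ has a basepoint in
$V$.

A \emph{presentation} of this type on $X_0\in\cL$ starts with a map $V\to X_0$
and continues as follows for $j=1,\dots,n$. Let $Y_j$ be the free extension of
$X_{j-1}$ by the edges $E_j$. For each $\rho\in D_j$ choose a based loop
$w_\rho$ in $Y_j$ and a based loop $z_\rho$ in $X_0$, both trivial in $\pi$. Let
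$X_j$ be the localisation of $Y_j$ with discs attached along the $w_\rho$.

The loops $z_\rho$ do not affect the string. They are there to make Step 3 below
work. Let $U(X_0)$ be the space of presentations of all types, so that we have a
map $U\to\cM_n$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
\emph{Step 1: $U(X)\to\cM_n(X)$ is surjective on $\pi_0$.} This follows from
Lemma~\ref{lem:Lfinite}(d). Endpoints and basepoints can be moved into $X_0$,
since $X_0\to X_{j-1}$ is surjective on $\pi_0$.

\emph{Step 2: $U\to\cM_n$ is smooth.} Fix a type and a string $X_\bullet$. By
Lemma~\ref{lem:Lfinite}(a,b), a map under $X_{j-1}$ from a localised
$(1,2)$-complex to $X_j$ is an equivalence exactly when it is a homology
equivalence. So a presentation together with an identification of its string
with $X_\bullet$ amounts to a map $V\to X_0$, the loops $z_\rho$, and for each
$j$:
\begin{itemize}
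\item paths in $X_j$, indexed by $E_j$ and with the given endpoints and labels,
whose classes generate $H_1(X_j,X_{j-1})$;
\item points of the spaces $K_v(X_j,Y_j)$, indexed by $D_j$, whose classes form
a basis of $H_2(X_j,Y_j)$.
\end{itemize}
Here the paths define the map $Y_j\to X_j$. It is $L$-finite, and its relative
homology is concentrated in degree $2$.

Making these choices one after another factors the map to $\cM_n$ as a tower. To
test a stage for smoothness, we suppose the earlier choices to be defined over
some $A$, and regard the space of next choices as a functor of $X$ under $A$.
The choice of $V\to X$ is corepresented by the free extension $L(A\sqcup V)$.
All the other choices are covered by Lemma~\ref{lem:smooth}, because the two
relative homology modules are unchanged by cobase change.

\emph{Step 3: $U$ is cellular.} Fix a type, and let $U_j\to\cM_j$ be the functor
of the choices made up to stage $j$. Then $U_0=h^{LV}$ is cellular. Suppose that
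$U_{j-1}$ is cellular. At stage $j$, make the invertible change of variables
$w_\rho=z_\rho w'_\rho$, and choose the loops $w'_\rho$ first.

This choice is smooth by Lemma~\ref{lem:smooth}(a). The resulting functor is
thus built by colimits from functors $h^A$, each carrying a graph string
$A=A_0\to\dots\to A_{j-1}$ and loops $w'_\rho$ in the local graph $Y_j$. Passing
to $U_j$ by choosing the $z_\rho$ is a base change. It commutes with colimits,
and it replaces $h^A$ by $h^{A'}$, where $A'$ is the free extension of $A$ by
loops $z_\rho$.

In the string carried by $A'$, the terms before the last are free extensions of
the $A_i$. The last term is the localisation of $Y_j$ with new loops $z_\rho$
and with discs attached along $z_\rho w'_\rho$. Each disc cancels its loop, so
this term is equivalent to the local graph $Y_j$. Hence $U_j$ is cellular.

\emph{Step 4.} By Step 1, $\cM_n$ is the realisation of the \v Cech nerve of
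$U\to\cM_n$. By Step 2, every term of this nerve is smooth over $U$. By Step 3,
every term is therefore cellular.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $\cQ$ be a finite product of categories $\cQ_n$, and let
$\cQ^{\mathrm{gr}}$ be the full subcategory of tuples of graph strings. For
every functor $F\colon\cQ\to\cS$, restriction is an equivalence
\[
 \lim_{\cQ}F\xrightarrow{\ \simeq\ }\lim_{\cQ^{\mathrm{gr}}}F.
\]
Moreover every object of $\cQ$ receives a morphism from an object of
$\cQ^{\mathrm{gr}}$.
\end{corollary}

\begin{proof}
Under $\Fun(\cL,\cS)_{/\cM_n}\simeq\Fun(\cQ_n,\cS)$, the theorem says that the
terminal functor is built by colimits from functors corepresented by graph
strings. Taking products gives the same for $\cQ$, and the last claim follows.
Consider the functors $E$ for which $\Map(E,F)$ is unchanged by restriction to
$\cQ^{\mathrm{gr}}$. They are closed under colimits, and they include these
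corepresentables by Yoneda's lemma. So they include the terminal functor.
\end{proof}

\section{Constructing the umkehr maps}\label{sec:umkehr}

\subsection{Dualising data}\label{subsec:dual}
This subsection concerns arbitrary maps of spaces. A datum $(\omega,u)$ for
$f\colon E\to F$ gives a cap product
\[
 \Gamma(E;\cF)\longrightarrow\Gamma(F;f_!(\cF\otimes\omega)),\qquad
 s\longmapsto f_!(s\otimes\omega)\circ u.
\]
Call the datum \emph{dualising} if this is an equivalence for all $\cF$ on $E$.
Equivalently, $(\omega,u)$ corepresents the functor
$\cF\mapsto\Gamma(F;f_!\cF)$. By Yoneda's lemma, the space of dualising data for
$f$ is empty or contractible.

Call a datum \emph{fundamental} if it is dualising on every fibre. Then
$f_*\cF\simeq f_!(\cF\otimes\omega)$, so the datum and all its pullbacks are
dualising.

Atiyah duality with twisted coefficients \cite[section~18.6]{MS} says that, for
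a closed smooth manifold $M$, the collapse map $\bS\to M^{-TM}$ is a dualising
datum for $M\to\pt$. Say that $f$ \emph{has manifold fibres} if its fibres are
homotopy equivalent to closed smooth manifolds. By \eqref{eq:U} and uniqueness,
such a map has a fundamental datum, and this is its only dualising datum.

\begin{lemma}\label{lem:dual}
Consider maps $E\xrightarrow{f}F\xrightarrow{p}P$.
\begin{enumerate}
\item[(a)] If $\alpha$ is dualising for $p$, then $\beta\mapsto\alpha\cdot\beta$
is an equivalence $\cU(f)\to\cU(pf)$ which preserves and reflects dualising
data.
\item[(b)] If $p$ and $pf$ have manifold fibres, then $f$ has a dualising datum.
It remains dualising after base change along any $P'\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\alpha=(\omega,u)$ and $\beta=(\omega',u')$. The map tensors
$\omega'$ with $\omega$, and applies the cap product of $\alpha$ to
$u'\in\Gamma(F;f_!\omega')$. Both steps are equivalences. The cap product of
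$\alpha\cdot\beta$ is that of $\beta$ followed by that of $\alpha$.

(b) By (a), there is a unique $\beta$ whose composite with the fundamental datum
of $p$ is that of $pf$, and it is dualising. This equation is preserved by base
change along $P'\to P$.
\end{proof}

In particular, composites of dualising data are dualising, and composites of
fundamental data are fundamental.

\subsection{Umkehr data over $B\pi$}\label{subsec:overBpi}
Put $\Bun(X)=\Map_{B\pi}(X,BG)$. Since $BG$ is local,
$\Bun(X)\simeq\Bun(LX)$, and $\Bun$ takes pushouts in $\cL$ to pullbacks. So
\[
 \cU_G(X\to S)=\cU\bigl(\Bun(S)\to\Bun(X)\bigr)
\]
is a functor $\cQ_1\to\cS$. If $S$ arises from $X$ by attaching $m$ one-cells,
then $\Bun(S)\to\Bun(X)$ has manifold fibres, namely products of $m$ components
of $G$.

\begin{proposition}\label{prop:graphs}
For a graph string $X\to S$, the space $\cU_G(X\to S)$ contains a dualising
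datum, of rank $d\chi(S,X)$. Morphisms between graph strings preserve dualising
data.
\end{proposition}

\begin{proof}
Choose a finite set $V$ and a map $V\to X$ that is surjective on $\pi_0$. Both
$X$ and $S$ are localisations of graphs with vertex set $V$. So
Lemma~\ref{lem:dual}(b) applies with $P=\Bun(V)$, and counting edges gives the
rank.

Now take a morphism $(A\to A'')\to(X\to S)$ of graph strings. By
Lemma~\ref{lem:Lfinite}(d) we can factor $A\to A'\to A''$, attaching only
$1$-cells in the first step and only $2$-cells in the second. Both $A'$ and its
cobase change $X'$ are local graphs. As dualising data compose and are unique,
we may treat the two steps separately. For the first, the dualising datum is
fundamental, so it is preserved by any pullback.

The map $A'\to A''$, and hence also $X'\to S$, is a cobase change of the
localisation of the projection $D\times S^1\to D$, where $D$ is the set of
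$2$-cells. It therefore suffices to show that the dualising datum of this
projection remains dualising on any graph string $X\to S$ obtained from it by
cobase change.

Such a map $X\to S$ is $1$-connected by Lemma~\ref{lem:Lfinite}(c). Write
$S=L\Gamma$ under $D$, for a graph $\Gamma$ having $D$ among its vertices. Lift
$\Gamma\to S$ to $X$, compatibly with the basepoints $D\to D\times S^1\to X$.
The composite
\[
 H_*(\Gamma,D)\longrightarrow H_*(X,D\times S^1)\xrightarrow{\ \cong\ }H_*(S,D)
\]
is an isomorphism, so $(D\times S^1)\cup_D\Gamma\to X$ is a homology
equivalence. After localising it is a map between local graphs, and so an
equivalence by Lemma~\ref{lem:Lfinite}(a,b).

Thus $\Bun(S)\to\Bun(X)$ is obtained from $\Bun(D)\to\Bun(D\times S^1)$,
regarded as a map over $\Bun(D)$, by base change along
$\Bun(\Gamma)\to\Bun(D)$. Apply Lemma~\ref{lem:dual}(b).
\end{proof}

\begin{proposition}\label{prop:section}
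The space of sections of $\cU_G$ over $\cQ_1$ that are dualising on graph
strings is contractible. Such a section $\beta$ has rank $d\chi(S,X)$ on every
$X\to S$. It takes composites to composites, disjoint unions to products and
identities to the trivial datum, naturally in all cases.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:graphs}, the dualising data form a subfunctor of
$\cU_G$ on $\cQ_1^{\mathrm{gr}}$ with contractible values.
Corollary~\ref{cor:extend} gives the first two claims.

Consider the functor $\cU_G(X_0\to X_2)$ on $\cQ_2$. It has the two sections
$\beta(X_0\to X_2)$ and $\beta(X_0\to X_1)\cdot\beta(X_1\to X_2)$. Both are
dualising on graph strings. By Corollary~\ref{cor:extend} they are joined by a
path, unique up to contractible choice.

The same argument on $\cQ_1\times\cQ_1$ handles disjoint unions. Indeed, on
graph strings the product datum is the composite of two pulled back data, for
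$X_1\sqcup X_2\to S_1\sqcup X_2\to S_1\sqcup S_2$, and these are dualising by
Proposition~\ref{prop:graphs}. Identities are cobase changes of
$\emptyset\to\emptyset$, where the trivial datum is dualising.
\end{proof}

\subsection{Summing over $\pi$-covers}
We now return to spaces without a given map to $B\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:umkehr}]
Write $D_X=B\pi^X$ for the total space of the fibrewise mapping space, and
factor the restriction map as
\[
 BG^S\xrightarrow{\ f\ }BG^X\times_{D_X}D_S\xrightarrow{\ q\ }BG^X.
\]
A point of $D_S$ determines an admissible map $X_b\to S_b$ over $B\pi$.
Localising gives a map $D_S\to\cQ_1$, and $f$ is the corresponding family of
maps $\Bun(S_b)\to\Bun(X_b)$. By \eqref{eq:U}, the section $\beta$ provides a
datum for $f$. The fibres of $q$ are finite sets, because $X_b\to S_b$ is finite
and surjective on $\pi_0$. So $q$ has a fundamental datum. Let $\alpha(S,X)$ be
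the composite of these two data.

Properties (U1), (U2) and the identity part of (U3) hold for each factor
separately, as does (U4). In the situation of (U5), the maps
$\Bun(S_b)\to\Bun(X)$ have manifold fibres, so both factors carry fundamental
data.

For $X\to S\to S'$, the composite $\alpha(S,X)\cdot\alpha(S',S)$ has four
factors. The middle two go round the pullback square
\[
\begin{CD}
 BG^S\times_{D_S}D_{S'}@>>>BG^S\\
 @VVV@VVfV\\
 BG^X\times_{D_X}D_{S'}@>>>BG^X\times_{D_X}D_S.
\end{CD}
\]
Apply interchange to this square. The two data coming from $\beta$ are then
adjacent, and they compose by Proposition~\ref{prop:section}. The fundamental
data of the two finite covers are adjacent too, and they compose to the
fundamental datum. This proves (U3).
\end{proof}

\section{Comparison with Hepworth and Lahtinen's theory}\label{sec:compare}

\subsection{Characteristic $2$}
Over a field $\F$ of characteristic $2$, the system $\omega_S\otimes\F$ is
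canonically a shift of $\F$, since $\F_2$ has no non-trivial units. This orients
all families compatibly and gives the operations in Theorem~\ref{thm:main}(a).

Let $P\to X\to S$ be maps of families of graphs over $B$, surjective on $\pi_0$
in each fibre, with $P$ a constant finite set. Let $p$ and $q$ be the
projections from $BG^X$ and $BG^S$ to $B\times BG^P$. Hepworth and Lahtinen
\cite[sections~4 and~7]{HL} replace $p$ and $q$ by bundles of closed manifolds,
and the restriction $f\colon BG^S\to BG^X$ by a fibrewise smooth map. Their
umkehr map is defined over finite complexes mapping to $B\times BG^P$, as the
fibrewise Pontryagin--Thom map combined with Thom isomorphisms. Under Atiyah
duality, that Pontryagin--Thom map is the fibrewise dual $p_*\bS\to q_*\bS$ of
$f$; see \cite[section~II.12]{CJ}.

We check that our umkehr map has the same description. By (U3) and (U5), it
carries the fundamental class $[M]$ of a fibre of $p$ to the fundamental class
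$[M']$ of the corresponding fibre of $q$. Umkehr maps are natural in the
coefficient system. So for $s\in\Gamma(M;\bS)$,
\[
 f^!(s\cap[M])\simeq f^*s\cap f^![M]\simeq f^*s\cap[M'],
\]
naturally in $s$ and in the fibre. This identifies $f^!$ with the fibrewise dual
of $f$. The two umkehr maps therefore agree in homology. The operations of
\cite{HL} are obtained from the umkehr map by the formula of
section~\ref{sec:pushpull}, so Theorem~\ref{thm:main}(a) follows.

\subsection{Connected groups and the determinant line}
Now let $G$ be connected, so that $\pi=1$ and $\Bun(X)=BG^X$. The following
computation is essentially that of Gerstenhaber and Rothaus \cite{GR}.

\begin{lemma}\label{lem:degree}
Let $F$ be a wedge of $m$ circles. A based self-map of $LF$ with matrix $A$ on
$H_1$ induces a self-map of $\Map_*(LF,BG)\simeq G^m$ of degree
$(\det A)^{\rk G}$.
\end{lemma}

\begin{proof}
We have $\pi_k\Map_*(LF,BG)\cong\mathrm{Hom}(H_1(LF),\pi_kG)$, naturally in
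$LF$. By Hopf's theorem, $H^*(G^m;\Q)$ is an exterior algebra whose
indecomposables are dual to the rational homotopy, and $\pi_*G\otimes\Q$ has
dimension $\rk G$. The degree is the determinant on indecomposables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
It suffices to treat $R=\Z$. For $X\to S$ in $\cQ_1$, consider the space of
pairs consisting of a graded line $\lambda$ over $\Z$ and a trivialisation of
$\lambda\otimes\omega$ over $BG^S$.

We claim that this space is contractible on graph strings. There $BG^S$ is
connected, so we need only see that $\omega$ is orientable. By
Lemma~\ref{lem:dual} it is enough to check this when $X$ is a finite set. Then
$BG^X$ is simply connected and the fibres $G^m$ are orientable, which proves the
claim.

Corollary~\ref{cor:extend} now gives a unique natural orientation on $\cQ_1$.
Applied to $\cQ_2$ and $\cQ_1\times\cQ_1$, it shows that this orientation
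respects composition and disjoint union. Identities are again cobase changes of
$\emptyset\to\emptyset$. Fibrewise homology equivalent families define
equivalent maps $B\to\cQ_1$ and equivalent diagrams \eqref{eq:span}. Hence they
give the same operation.

It remains to compare the monodromy of $\lambda$ with $\det^d$, where $\det$ is
the alternating product of the determinants on $H_*(S,X;\Q)$. Each assigns a
sign to an automorphism of an object of $\cQ_1$. Each is invariant under cobase
change and multiplicative for automorphisms in $\cQ_2$. So we may take a based
automorphism $\phi$ of $K$, with $\pt\to K$ an $L$-admissible map.

If $K=LF$ for a wedge of circles $F$, then $\lambda$ is the top homology of
$\Map_*(LF,BG)$. The signs agree by Lemma~\ref{lem:degree}, since
$\rk G\equiv d\pmod2$. If $K$ is a wedge of $2$-spheres, then $\phi$ is the
suspension of an automorphism of some $F$, and the string $\pt\to LF\to\pt$
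reduces this to the first case.

In general, Lemma~\ref{lem:Lfinite}(c,d) gives a $1$-connected map
$x\colon LF\to K$. Then $x$ and $\phi x$ lift through one another. Put
$F'=L(F\vee F)$. Multiplying one set of generators by these lifts gives
self-maps of $F'$, which are equivalences by Lemma~\ref{lem:Lfinite}(a,b).
Together with the exchange of the two summands, they relate the maps
\[
 (x,*),\quad(x,\phi x),\quad(*,\phi x),\quad(\phi x,*)\colon F'\longrightarrow K.
\]
So $\phi$ extends to an automorphism of the string $\pt\to F'\to K$ defined by
$(x,*)$. The cofibre of $F'\to K$ is simply connected with free homology
concentrated in degree $2$, so it is a wedge of $2$-spheres. The two special
cases now give the result.
\end{proof}

\section{Examples of non-trivial operations, and sharpness}\label{sec:examples}

\begin{proposition}\label{prop:order}
Let $G$ be connected and $R=\Z$. Let $K$ have one vertex, $m$ edges and $m$
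two-cells, with boundary matrix $A$. Then the cobordism
$\pt\to K\leftarrow\pt$ acts on $H_*(BG;\Z)$ as multiplication by
$\pm(\det A)^{\rk G}$.
\end{proposition}

\begin{proof}
Let $F$ be the $1$-skeleton. Then $F\to K$ is the cobase change of $F\to\pt$
along the attaching map $w\colon F\to F$. All the mapping spaces lie over $BG$
by evaluation at the vertex. So the operation comes from an endomorphism of the
constant system $\Z$ on $BG$, which we compute on a fibre.

There the umkehr map of $\pt\to F$ produces $\pm[G^m]$. By (U2), the rest of the
operation is the map induced by $w^*\colon G^m\to G^m$, followed by the umkehr
map $H_{md}(G^m)\to H_0(\pt)$ of $F\to\pt$. The latter sends $[G^m]$ to $\pm1$,
by (U3) for $\pt\to F\to\pt$. Now apply Lemma~\ref{lem:degree}.
\end{proof}

\begin{proposition}
Let $G$ be arbitrary and $R=\F_2$. Let $S/B(\Z/2)$ be the family of cobordisms
$\pt\to S^2\leftarrow\pt$ given by a reflection fixing the basepoint. For
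$0\leq i\leq d$, the generator of $H_{d-i}B(\Z/2)$ acts on $H_*(BG)$ by cap
product with $w_i(\mathfrak g)$, where $\mathfrak g$ is the adjoint bundle.
\end{proposition}

\begin{proof}
Let $A$ be the family of based circles given by a reflection. Then $\pt\to S$ is
the cobase change of $A\to\pt$ along itself. The space $BG^A$ is the bundle over
$B(\Z/2)\times BG$ associated with the action on $G$ by inversion and
conjugation, and $A\to\pt$ induces its unit section $e$.

By (U2), the operation is $e^!e_*$ followed by projection to $BG$. By
section~\ref{sec:compare}, $e^!$ is the Pontryagin--Thom umkehr map. So $e^!e_*$
is cap product with the Euler class of the normal bundle
$\mathfrak g\otimes\sigma$, where $\sigma$ is the sign line bundle. This class
is $\sum_iw_1(\sigma)^{d-i}w_i(\mathfrak g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The cobordisms $\emptyset\to\pt\leftarrow\pt\sqcup\pt$ and
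$\pt\sqcup\pt\to\pt\leftarrow\emptyset$ satisfy the triangle identities. Their
operations would make $R[BG]$ dualisable, and so bounded in homology. But choose
a faithful unitary representation of $G$ and a circle in $G$. The weights of the
circle have no common factor. So over any field some Chern class of positive
degree restricts non-trivially to $BS^1$, and is therefore not nilpotent.

(ii) The admissible cobordism $\pt\to S^2\xleftarrow{=}S^2$ lowers degree by
$d>0$, so it annihilates $H_0(BG)$. Its composite with $S^2\to D^3\leftarrow\pt$
is the identity cobordism, a contradiction.

(iii) Let $K=S^1\cup_me^2$. As $G$ is simply connected, $BG^K$ is connected. By
Proposition~\ref{prop:order}, the cobordism $\pt\to K\xleftarrow{=}K$ acts on
$H_0$ as $\pm m^{\rk G}\colon\Z\to\Z$, which has no left inverse. Yet its
composite with $K\to\pt\leftarrow\pt$ is the identity cobordism.
\end{proof}

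\end{document}
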